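# Near-Additive All-Pairs Approximate Shortest Paths in Decremental Weighted Graphs from a Single Recurrence

Claude

*Autonomous unpublished manuscript*

## Abstract

Koveshi, Roditty and Sapir [arXiv, 2026] recently obtained the first near-additive **A**ll-**P**airs **A**pproximate **S**hortest **P**aths (APASP) algorithms for decremental weighted undirected graphs. Their main result is a $(1+\varepsilon,2W_2)$-APASP algorithm for any fixed $\varepsilon>0$, where $W_i$ is the $i$-th largest edge weight on a shortest path. Its expected total update time is $\tilde O(n^{3/2}m^{1/2})$, with an extra $n^{o(1)}$ factor on very sparse graphs.

We give a short proof of this theorem from first principles. The algorithm iterates one rounded Bellman–Ford recurrence and is implemented with heaps. It calls no Even–Shiloach tree, hopset construction or single-source algorithm.

The proof also removes the $n^{o(1)}$ factor. At no extra length it gives $(1+\varepsilon,\,2W_2+2(k-2)W_1)$-APASP in $\tilde O(n^{2-1/k}m^{1/k})$ expected total update time, for every fixed $k\ge2$ and $\varepsilon>0$.

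## 1 Introduction

A *decremental* graph changes through edge deletions and weight increases. A decremental $(\alpha,\beta)$-APASP algorithm keeps estimates satisfying
$$\delta(u,v)\le d[u,v]\le\alpha\cdot\delta(u,v)+\beta$$
for all pairs, where $\delta$ is the current distance. Its *total update time* is the time spent on the whole update sequence. An *oblivious adversary* chooses this sequence without seeing the algorithm's random bits.

In a weighted graph, a useful additive term must scale with the weights. For a path $P$, let $W_i(P)$ be its $i$-th largest edge weight, or $0$ if $P$ has fewer than $i$ edges. Cohen and Zwick [CZ01] computed static estimates with additive error $2W_2$ in $\tilde O(n^{3/2}m^{1/2})$ time. Koveshi, Roditty and Sapir [KRS26] showed that nearly the same time suffices for an entire decremental sequence, at the price of a factor $1+\varepsilon$.

Their proof [KRS26, Sections 5–7] is the only one we know. It uses auxiliary pivots, two Monotone Even–Shiloach trees per vertex and distance scale, and a near-linear decremental single-source algorithm. It also reworks the hopset of Łącki and Nazari [ŁN22] so that it serves subgraphs that gain edges.

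**Question 1.** *Can decremental $(1+\varepsilon,2W_2)$-APASP be obtained directly, without this machinery?*

We show that it can.

### 1.1 Related Work

The static additive tradeoffs are due to Dor, Halperin and Zwick [DHZ00] for unweighted graphs and to Cohen and Zwick [CZ01] for weighted graphs; see also [EGN22]. In the decremental setting, Bernstein [Ber16] obtained stretch $1+\varepsilon$ in $\tilde O(mn)$ time. Dory, Forster, Nazari and de Vos [DFNV24] obtained stretch $2+\varepsilon$ in roughly $n^{3/2}m^{1/2}$ time, as well as near-additive tradeoffs for unweighted graphs.

We use no earlier theorem as a black box, but we borrow several ideas.

- Climbing a hierarchy of pivots, with one detour per level, comes from [DHZ00, CZ01].
- Our lists are variants of the sampled balls and edge sets of [TZ05, BK10]. Charging their growth to changes of a rounded distance follows [DFNV24, KRS26]. Counting pivots through a random ranking is the argument behind Cohen's least-element lists [Coh97].
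- Stacking dynamic distance matrices goes back to King [Kin99]; see also [KŁ19]. Heaps of rounded sums are used in [DFNV24].
- Never decreasing an estimate is the rule of the Monotone Even–Shiloach tree [HKN16]. Proving the guarantee for every surviving path is an idea of [KRS26].
- Handling each distance scale through the previous one is standard for hopsets [Coh00, ŁN22]. Our choice of thresholds is an instance of the shifting technique [HM85].

Our contribution is to apply the additive algorithm repeatedly *to its own output*, and to show that the additive errors of the inner applications sum to a small fraction of the path's weight. This replaces both the hopset and the single-source algorithm.

### 1.2 Our Results

**Theorem 1.** *Let $k\ge2$ be an integer and $0<\varepsilon\le1$. Let $G$ be an undirected graph with polynomially bounded integer weights, undergoing edge deletions and weight increases by an oblivious adversary. One can explicitly maintain a matrix $d$ such that, at all times, $d\ge\delta$ and every $u$–$v$ path $P$ of the current graph satisfies*
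$$d[u,v]\le(1+\varepsilon)\,w(P)+2W_2(P)+2(k-2)W_1(P).$$
*The expected total update time is $2^{O(k/\varepsilon)}\cdot n^{2-1/k}m^{1/k}\log^{O(1)}n$.*

The exponent of the logarithm does not depend on $k$ or $\varepsilon$. As usual, the bound omits the $O(1)$ time needed to read each update. Setting $k=2$ gives the main theorem of [KRS26].

**Corollary 2.** *For every fixed $\varepsilon>0$ and at every density, decremental $(1+\varepsilon,2W_2)$-APASP can be maintained against an oblivious adversary in $\tilde O(n^{3/2}m^{1/2})$ expected total update time, with constant query time.*

For fixed $\varepsilon$, Theorem 1 compares with [KRS26] as follows.

| $k$ | Additive stretch | Expected total update time | Result of [KRS26] implied |
|---|---|---|---|
| $2$ | $2W_2$ | $\tilde O(n^{3/2}m^{1/2})$ | Theorem 3, without its $n^{o(1)}$ factor |
| $3$ | $2W_1+2W_2$ | $\tilde O(n^{5/3}m^{1/3})\le\tilde O(n^{7/3})$ | Theorem 4, for fixed $\varepsilon$ |
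| any | $2W_2+2(k-2)W_1$ | $2^{O(k)}\,\tilde O(n^{2-1/k}m^{1/k})$ | Theorem 5 |

### 1.3 Organization

Section 2 fixes notation and Section 3 outlines the argument. Section 4 treats routes with few steps. Section 5 iterates that construction and proves Theorem 1. Section 6 states the limits of the method.

## 2 Preliminaries

**Basic Notations and Definitions.** The graph $G=(V,E,w)$ has $n$ vertices and initially $m$ edges. We discard initially isolated vertices, so $n\le2m$. We write $N(v)$ for the neighbors of $v$ in the *initial* graph. Time $t$ is the moment after $t$ updates, and we show it as a subscript only when needed. For a path $P$ put
$$\beta(P)=2W_2(P)+2(k-2)W_1(P).$$

Weights are always integers in $[1,W_{\max}]$, where $W_{\max}=n^{O(1)}$. (To allow zero weights, multiply all weights by $C=\lceil(2n+2k)/\varepsilon\rceil$, replace $0$ by $1$, and report $\lfloor d/C\rfloor$. This at most doubles $\varepsilon$.)

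**Rounding and Tables.** For a parameter $0<\eta\le1$, the *grid* consists of $0$, $\infty$ and the numbers $(1+\eta)^z$ for integers $z\ge0$. Let $\operatorname{up}(x)$ be the least grid value that is at least $x$. We round only numbers that are $0$ or at least $1$, so $\operatorname{up}(x)\le(1+\eta)x$.

A *table* is a symmetric $V\times V$ matrix $A$ of grid values, with zero diagonal, whose entries never decrease over time and always satisfy $A[u,v]\ge\delta(u,v)$.

**Hierarchy.** Let $\Delta=\lceil(4m/n)^{1/k}\rceil$ and $L=\lfloor\log_\Delta n\rfloor+1$. Then $2\le\Delta=O((m/n)^{1/k})$ and $m\le n\Delta^k$. A uniformly random bijection $\pi:V\to\{1,\dots,n\}$, called the *ranking*, defines the sets
$$S_i=\{v:\pi(v)\le n/\Delta^i\},\qquad V=S_0\supseteq S_1\supseteq\dots\supseteq S_L=\emptyset .$$
The *level* $\ell(v)$ is the largest $i$ with $v\in S_i$.

## 3 Overview and Challenges

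To estimate the distance from $u$ to $v$, we try every last step $(x,v)$ with $x$ in a list stored at $v$. Sources $u$ of higher level are rarer, so they can afford longer lists. If the last step of a route is missing from the list, then the list contains a *pivot* $p$ of higher level that is no farther from $v$. We pay for a detour to $p$ and continue with $p$ as the source. The three challenges identified in [KRS26] are handled as follows.

**Size challenge.** The lists grow over time. Since entries take few values and ties are broken by random ranks, they stay short (Lemma 4.2).

**Monotonicity challenge.** Each estimate is the largest value its formula has ever had. To bound it, we go back to the time when that value was computed. The route we compare against was no heavier then, so the static argument applies at that time (Lemma 4.3).

**Depth challenge.** We can afford only polylogarithmically many steps. We therefore cut a long path into heavy edges and light pieces, and treat each piece as one step of the previous table. Each piece brings an additive error, which we charge to the piece itself or to an adjacent heavy edge. For a suitable definition of "heavy", the charges are small in total (Lemma 5.1).

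## 4 Weighted APASP for Bounded Depth

In this section we are given a table $A$ and a ranking $\pi$ that is independent of the entire history of $A$.

### 4.1 Decremental Hierarchy-Induced Lists

Fix a vertex $v$, a level $0\le i<L$ and a set $U\in\{V,N(v)\}$. Order the vertices $x\in U$ lexicographically by the key $(A[v,x],\pi(x))$. Call $x$ *close in $U$* if no vertex of $U\cap S_{i+1}$ has a smaller key.

The list $B_i(v)$ contains every vertex that has been close in $V$ or in $N(v)$ at some time so far. If $i\ge k-1$, it also contains all of $N(v)$.

**Observation 4.1.** *Let $U\in\{V,N(v)\}$. If $x\in U\setminus B_i(v)$, then some $p\in U\cap S_{i+1}\cap B_i(v)$ satisfies $A[v,p]\le A[v,x]$.*

Indeed, take the vertex of $U\cap S_{i+1}$ with the smallest key.

**Lemma 4.2.** *If the entries of $A$ come from a set of $Q$ values, then at the end of the update sequence*
$$\mathbb E\Big[\sum_{u,v\in V}|B_{\ell(u)}(v)|\Big]=O(Qn^2\Delta\log n).$$

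*Proof.* Condition on the history of $A$, and fix $v$, $i$, $U$ and a value $\rho$. We count the vertices $x$ that are close in $U$ at some time $t$ with $A_t[v,x]=\rho$.

The sets $Z_t=\{y\in U:A_t[v,y]\le\rho\}$ shrink over time. Hence we can enumerate $V$ as $y_1,\dots,y_n$, independently of $\pi$, so that every $Z_t$ is an initial segment. Consider a counted vertex $x=y_s$ and its time $t$.

**Case 1:** $Z_t\cap S_{i+1}=\emptyset$. Then $x$ comes before all of $S_{i+1}$ in the enumeration. Since $S_{i+1}$ is a uniformly random set of size $\lfloor n/\Delta^{i+1}\rfloor$, the expected number of such vertices is $(n-|S_{i+1}|)/(|S_{i+1}|+1)\le\Delta^{i+1}$.

**Case 2:** $Z_t\cap S_{i+1}\ne\emptyset$. The vertex $p$ of least rank in $Z_t$ lies in $S_{i+1}$, and it satisfies $A_t[v,p]\le\rho$ and $\pi(p)\le\pi(x)$. Since $x$ is close, $x=p$. Thus $y_s$ has the least rank among $y_1,\dots,y_s$, which has probability $1/s$. The expected number of such vertices is at most $1+\ln n$.

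Now sum over $\rho$, $U$, $v$ and the at most $n/\Delta^i$ vertices $u$ of each level $i$. Adding the sets $N(v)$ for $u\in S_{k-1}$, the expectation is at most
$$\sum_{i<L}\frac n{\Delta^i}\cdot2Qn\,(\Delta^{i+1}+1+\ln n)+\frac n{\Delta^{k-1}}\cdot2m=O(Qn^2\Delta\log n).\qquad\blacksquare$$

### 4.2 The Recurrence

> **Algorithm 1:** $\mathrm{Extend}(A)$, with depth parameter $D$
>
> **Input:** a table $A$. **Output:** the table $T_D$.
>
> Draw a ranking $\pi$, maintain the lists $B_i(v)$, and let $T_0=A$. For $j=1,\dots,D$ and all $u,v\in V$, maintain
> $$M_j[u,v]=\min\Big\{A[u,v],\ \min_{x\in B_{\ell(u)}(v)}\big(T_{j-1}[u,x]+A[x,v]\big),\ \min_{x\in B_{\ell(v)}(u)}\big(T_{j-1}[v,x]+A[x,u]\big)\Big\},$$
> and let $T_j[u,v]$ be the largest value of $\operatorname{up}(M_j[u,v])$ over all times so far.

**Algorithm Description.** After each update to $G$, we first bring $A$ up to date, then the lists, and then $T_1,\dots,T_D$ in this order. By induction on $j$ and the triangle inequality, $T_j\ge M_j\ge\delta$. Also $T_j\le A$, because $A$ lies on the grid and never decreases. Hence every $T_j$ is a table.

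A *route* $R$ is any sequence of vertices, with repetitions allowed. Its consecutive pairs are its *steps*. The *value* of a step $(x,y)$ is $A[x,y]$, and $A(R)$ is the sum of the values.

Fix numbers $\sigma\ge0$ and $a\ge b\ge0$. A route is *admissible* if every step $(x,y)$ of value greater than $\sigma$ has $x\in N(y)$ and value at most $a$. A step is *exceptional* if its value exceeds $\max\{\sigma,b\}$.

**Lemma 4.3 (Approximation Guarantee).** *At any time, let $R$ be an admissible route from $u$ to $v$ with at most $D-2L$ steps, at most one of them exceptional. Then*
$$T_D[u,v]\le(1+\eta)^D\big(A(R)+2b+2(k-2)a+2L\sigma\big).$$

*Proof.* Let $c_0=b$, let $c_i=a$ for $1\le i\le k-2$, and let $c_i=0$ for $i\ge k-1$. Put $\xi_i=2\sum_{l=i}^{L-1}(c_l+\sigma)$. This sequence is nonincreasing, and $\xi_0\le2b+2(k-2)a+2L\sigma$. It therefore suffices to prove the following statement, for all times, by induction on $j\le D$.

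> Let $R$ be an admissible route from $u$ to $v$ with $h$ steps, and let $i=\max\{\ell(u),\ell(v)\}$. If $i=0$, assume that at most one step is exceptional. If $h+2(L-i)\le j$, then $T_j[u,v]\le(1+\eta)^j(A(R)+\xi_i)$.

If $h\le1$, then $T_j[u,v]\le A[u,v]=A(R)$. So let $h\ge2$, which forces $j\ge1$.

The entry $T_j[u,v]$ equals the value of $\operatorname{up}(M_j[u,v])$ at some present or past time. The entries of $A$ were no larger then, so $R$ satisfied the hypotheses and $A(R)$ was no larger. We work at that time, and show that
$$M_j[u,v]\le(1+\eta)^{j-1}(A(R)+\xi_i).\tag{1}$$

Reverse $R$ if necessary so that $\ell(u)=i$. If $i=0$, both directions qualify, and since $h\ge2$ we can choose one whose last step is not exceptional. Let $(x,v)$ be the last step.

**Case 1:** $x\in B_i(v)$. Delete the last step. The new route has $h-1$ steps and still has the endpoint $u$ of level $i$. By induction,
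$$M_j[u,v]\le T_{j-1}[u,x]+A[x,v]\le(1+\eta)^{j-1}\big(A(R)-A[x,v]+\xi_i\big)+A[x,v],$$
which gives (1).

**Case 2:** $x\notin B_i(v)$. If $A[x,v]\le\sigma$, apply Observation 4.1 with $U=V$. Otherwise $x\in N(v)\setminus B_i(v)$, so $i\le k-2$, and we apply it with $U=N(v)$. Either way we obtain $p\in S_{i+1}\cap B_i(v)$ with
$$A[v,p]\le A[v,x]\le c_i+\sigma,$$
and appending the step $(v,p)$ keeps the route admissible.

The new route has $h+1$ steps and an endpoint of level at least $i+1$. Since $h+1+2(L-i-1)\le j-1$, induction gives
$$M_j[u,v]\le T_{j-1}[u,p]+A[p,v]\le(1+\eta)^{j-1}\big(A(R)+2A[v,p]+\xi_{i+1}\big).$$
As $2A[v,p]+\xi_{i+1}\le\xi_i$, this gives (1). $\blacksquare$

**Lemma 4.4 (Total Update Time).** *If all entries of $A,T_1,\dots,T_D$ come from a fixed set of $Q$ values, then Algorithm 1 takes $O(DQ^2n^2\Delta\log^2n)$ expected total time.*

*Proof.* Every table entry changes at most $Q$ times.

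For each triple $(v,i,U)$, keep two heaps under the keys of Section 4.1. The first holds $U\cap S_{i+1}$, and the second holds the vertices of $U$ that have not yet been close. Once $A$ is up to date, move to $B_i(v)$ all vertices of the second heap whose key is at most the minimum of the first (all of them, if the first is empty). This costs $O(LQn^2\log n)$ in total.

For each $M_j[u,v]$, keep a heap of the terms in its formula. Each table entry keeps pointers to the terms in which it occurs. When $x$ joins $B_i(v)$, insert the corresponding terms for all $j$ and all $u$ of level $i$. When an entry changes, update its terms. Re-examine $T_j[u,v]$ only if its heap was touched.

A term involves at most two entries, so it is inserted once and updated at most $2Q$ times, at cost $O(\log n)$ each. By Lemma 4.2, the expected number of terms is $O(DQn^2\Delta\log n)$. The bound follows.

Grid values are stored by their exponents. Since rounding commutes with taking minima, the heaps can hold rounded sums, read from a precomputed $Q\times Q$ array. $\blacksquare$

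## 5 Weighted APASP for Unbounded Depth

Let $J=\lceil\log_2(nW_{\max})\rceil+2$, and let $K=2^\kappa$ be the least power of two that is at least $2^{8k/\varepsilon}J$. Set $D=K^6$ and $\eta=K^{-7}$. Since $2^{8x}\ge24x^2$ for $x\ge2$, we have
$$\kappa\ge8k/\varepsilon,\qquad K\ge24k^2J/\varepsilon,\qquad L\le J.\tag{2}$$

> **Algorithm 2:** $(1+\varepsilon,\,2W_2+2(k-2)W_1)$-APASP
>
> **Input:** the decremental graph $G$. **Output:** the table $d=A_J$.
>
> Maintain $A_0[u,v]=\operatorname{up}(w(u,v))$, with $0$ on the diagonal and $\infty$ for absent edges.
>
> For $r=0,\dots,J-1$, maintain $A_{r+1}=\mathrm{Extend}(A_r)$, each with its own independent ranking.

**Algorithm Description.** Updates are passed through the $J$ copies of Algorithm 1 in order. The history of $A_r$ depends only on the update sequence and on the rankings of earlier copies. As the adversary is oblivious, it is independent of the ranking used in $\mathrm{Extend}(A_r)$. At all times $A_0\ge A_1\ge\dots\ge A_J\ge\delta$.

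**Lemma 5.1 (Approximation Guarantee).** *At any time, every $u$–$v$ path $P$ satisfies $A_J[u,v]\le(1+\varepsilon)w(P)+\beta(P)$.*

*Proof.* We may assume that $P$ is simple and has at least one edge. The time is fixed throughout.

**Step 1: Choosing thresholds.** The thresholds appear only in the analysis, so they may depend on $P$. Let $\theta_0$ be one of the $2\kappa$ powers of two in $[K^{-6},K^{-4})$, and put $\theta_r=K^{2r}\theta_0$ for $r\ge0$. For an edge $e$, let $\theta(e)$ be the largest threshold strictly below $w(e)$.

As $\theta_0$ ranges over its choices, the values $\theta(e)$ are distinct powers of two below $w(e)$, so they sum to at most $2w(e)$. By averaging, we can fix $\theta_0$ so that $\sum_{e\in P}\theta(e)\le w(P)/\kappa$.

Define the *charged weight* $w^*(e)=w(e)+2k\theta(e)$. Then $w^*(e)\le(2k+1)w(e)$, and by (2),
$$w^*(P)\le(1+\varepsilon/4)\,w(P).\tag{3}$$

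**Step 2: Induction over the scales.** For a subpath $X$ of $P$, write $A_r[X]$ for the entry indexed by its endpoints. Let $\alpha=(1+\eta)^{D+1}(1+2k/K)$. We claim that, for $0\le r\le J$ and every subpath $X$,
$$w(X)\le K^3\theta_r\quad\Longrightarrow\quad A_r[X]\le\alpha^r\big(w^*(X)+\beta(X)+2\theta_r\big).\tag{4}$$

For $r=0$ we have $K^3\theta_0<1$, so $X$ has no edges and $A_0[X]=0$.

Assume (4) for $r$, write $\theta=\theta_r$, and let $w(X)\le K^3\theta_{r+1}=K^5\theta$. Call an edge *heavy* if its weight exceeds $\theta$. Then $X$ has $f\le K^5$ heavy edges, and removing them leaves $f+1$ subpaths.

Scan each of these subpaths, closing a *piece* whenever its weight reaches at least $K\theta$. The remainder of the subpath forms one more piece. Every piece has weight at most $2K\theta$, and the number $g$ of pieces satisfies
$$g\le f+1+\frac{w(X)}{K\theta}.\tag{5}$$

Let $R$ be the route that follows $X$ with one step for each piece and each heavy edge. It has $f+g\le4K^5\le D-2L$ steps. Their values in $A_r$ are bounded as follows.

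- A piece $Y$ has $w(Y)\le K^3\theta$ and $\beta(Y)\le2(k-1)\theta$. By (4),
$$A_r[Y]\le\alpha^r\big(w^*(Y)+2k\theta\big).$$
Since $w^*(Y)\le(2k+1)\cdot2K\theta$, this is at most $\sigma:=6kK\theta\alpha^r$.

- A heavy edge $e$ has $\theta(e)\ge\theta$, so
$$A_r[e]\le A_0[e]\le(1+\eta)w(e)\le(1+\eta)\big(w^*(e)-2k\theta\big).$$

Thus each heavy edge pays for the error of one piece. Summing and using (5),
$$A_r(R)\le(1+\eta)\alpha^r\big(w^*(X)+2k\theta(g-f)\big)\le(1+\eta)\alpha^r\Big(\big(1+\tfrac{2k}K\big)w^*(X)+2k\theta\Big).$$

Set $a=(1+\eta)W_1(X)$ and $b=(1+\eta)W_2(X)$. Every step of value greater than $\sigma$ is a heavy edge of $X$. Hence $R$ is admissible and has at most one exceptional step. Lemma 4.3 gives
$$A_{r+1}[X]\le(1+\eta)^{D+1}\alpha^r\Big(\big(1+\tfrac{2k}K\big)w^*(X)+\beta(X)+2k\theta+12kLK\theta\Big).$$
By (2), each of the last two terms is at most $K^2\theta=\theta_{r+1}$. This proves (4) for $r+1$.

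**Step 3: The scale of $P$.** Let $r$ be the least index with $w(P)\le K^3\theta_r$. Then $1\le r\le J$, because $K^3\theta_0<1$ and $K^3\theta_J\ge K^{2J-3}\ge nW_{\max}$. Minimality gives $w(P)>K^3\theta_{r-1}=K\theta_r$, so $2\theta_r\le\varepsilon w(P)/4$. By (3) and (4),
$$A_J[u,v]\le A_r[P]\le\alpha^J\big((1+\varepsilon/2)w(P)+\beta(P)\big).$$

The expression in parentheses is at most $2k\,w(P)$. Moreover $\alpha\le e^{3k/K}$, so (2) gives $\alpha^J\le e^{\varepsilon/(8k)}\le1+\varepsilon/(4k)$. The factor $\alpha^J$ therefore adds at most $\varepsilon w(P)/2$. $\blacksquare$

**Lemma 5.2 (Total Update Time).** *Algorithm 2 takes $2^{O(k/\varepsilon)}n^{2-1/k}m^{1/k}\log^{O(1)}n$ expected total time, plus $O(1)$ time per update.*

*Proof.* An update that leaves $A_0$ unchanged is discarded after one comparison.

There are $JD$ layers in all, and each multiplies the largest finite entry by at most $2(1+\eta)\le4$. So all finite entries are at most $2W_{\max}4^{JD}$, and only $Q=O(JD/\eta)=K^{O(1)}$ grid values can occur.

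By Lemma 4.4, the $J$ copies of Algorithm 1 take $K^{O(1)}n^2\Delta$ expected time. Finally, $K=O(2^{8k/\varepsilon}\log n)$ and $n^2\Delta=O(n^{2-1/k}m^{1/k})$. $\blacksquare$

Lemmas 5.1 and 5.2 prove Theorem 1, and with it Corollary 2.

## 6 Discussion: Applications and Limitations

**Applications.** Since $2W_2(P)\le w(P)$, Corollary 2 gives $(2+\varepsilon)$-APASP in $\tilde O(n^{3/2}m^{1/2})$ expected total update time at every density. With unit weights, Theorem 1 gives the $(1+\varepsilon,2(k-1))$ tradeoff of [DFNV24] for fixed $k$. The approximation guarantee holds for every outcome of the rankings; only the time bound needs an oblivious adversary.

**Limitations.** Our time bound is exponential in $1/\varepsilon$, and its power of $\log n$ is large and unoptimized. This does not affect Theorems 3 and 5 of [KRS26], which are stated for fixed $\varepsilon$. For fixed $k$, our overhead remains polylogarithmic even at $\varepsilon=1/\log\log n$. However, we do not recover the $\varepsilon^{-9}$ dependence in their Theorem 4. We also make no claim about their separate tradeoffs for dense graphs (Theorems 1, 2 and 6).

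The exponential factor enters only through the averaging in Step 1 of Lemma 5.1.

**Question 2.** *Can a single recurrence give Theorem 1 with overhead polynomial in $k$, $1/\varepsilon$ and $\log n$?*
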